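\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mE}{\mathbb{E}}

\begin{document}
\title{An extremal approach to tail and small ball inequalities\\ for means and minima}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A weighted mean of independent random variables exceeds a level whenever their minimum does. Feldheim and Feldheim conjectured that, for unbounded variables, the ratio of these two probabilities is never bounded. We prove this conjecture and its companion for arbitrary norms, and we find the optimal rate and constant. For $n$ variables with weights $\lambda_1,\ldots,\lambda_n$, the ratio is at least
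$(1-o(1))\sqrt{\lambda_1\cdots\lambda_n}\,(2\pi\log(1/p))^{(n-1)/2}$
along a sequence of levels tending to infinity, where $p$ is the probability that the minimum exceeds the level. Gompertz laws attain this bound. The proof selects an extremal level and packs the half-space above it with translated orthants. It also gives sharp inequalities for small ball probabilities.
\end{abstract}

\section{Introduction}

The simplest way for an average to be large is for all of its terms to be large. For independent terms this event has a product form, so it gives a lower bound on the tail of the average that is available for every distribution. This paper determines how much that bound must lose.

Fix $n\ge2$ and weights $\lambda_1,\ldots,\lambda_n>0$ with sum $1$. For $x\in\mR^n$ write $\bar x=\sum_i\lambda_ix_i$. Given independent real random variables $X_1,\ldots,X_n$, put
$$
g(m)=-\log\mP\big(\min_iX_i>m\big),\qquad
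R(m)=\frac{\mP(\bar X>m)}{\mP(\min_iX_i>m)}\ge1 .
$$
Throughout, we write
$$
\nu=\frac{n-1}{2},\qquad K=(2\pi)^{\nu}\sqrt{\lambda_1\cdots\lambda_n}.
$$
Our main result, Theorem~\ref{thm:tail}, is the following statement: \emph{if each $X_i$ is unbounded above, then}
\begin{equation}\label{eq:main}
\limsup_{m\to\infty}\frac{R(m)}{g(m)^{\nu}}\ \ge\ K,
\end{equation}
\emph{and the constant $K$ is optimal for every $n$ and every choice of weights.} Several lines of earlier work lead to this inequality.

\smallskip
\noindent{\bf Means and minima.}
Confirming a conjecture of Alon, Feldheim and Feldheim \cite{FF} proved that $\limsup R(m)=\infty$ for two independent, unbounded, non-negative variables with equal weights. They proved the same for any number of variables and any weights when the variables are identically distributed. Their main conjecture \cite[Conjecture 1]{FF} is that the conclusion holds for two independent variables with arbitrary weights. A second one \cite[Conjecture 2]{FF} allows any number of variables and replaces the mean by a norm. The obstacle they identify is that their reduction to the identically distributed case uses a symmetry that only two equal weights have. We prove both conjectures. The theorems of \cite{FF} give no rate, so \eqref{eq:main} is also new in the cases treated there. As noted in \cite{FF}, the upper limit is necessary, because $R$ can return arbitrarily close to $1$.

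\smallskip
\noindent{\bf Comparison inequalities.}
Inequalities between two probabilities that hold for all distributions go back to Katona (see \cite{Kat}). A well-known example is the theorem of Alon and Yuster \cite{AY} that $\mP(|X-Y|\le2)<3\,\mP(|X-Y|\le1)$ for i.i.d.\ real $X$ and $Y$. Dong, Li and Li \cite{DLL} compared sums with differences. Li and Madiman \cite{LM} extended these results to groups, and showed that they rest on deterministic extremal statements whose constants are packing numbers. The question of \cite{FF} was posed in this context. It asks to show that no comparison of this kind exists between the mean and the minimum, even for one fixed choice of laws.

\smallskip
\noindent{\bf Convolution tails.}
When the variables have densities with smooth, convex negative logarithms, the tail of their sum can be evaluated asymptotically; see Balkema, Kl\"uppelberg and Resnick \cite{BKR}. A computation of this type explains the form of $K$. The content of \eqref{eq:main} is that no law, however irregular, can do better than the best smooth one.

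\smallskip
\noindent{\bf Small ball probabilities.}
For non-negative variables one may ask the same question at the origin, comparing $\mP(\bar X<\epsilon)$ with $\mP(\max_iX_i<\epsilon)$. For norms of Gaussian processes, small ball probabilities often behave like $\exp(-c\epsilon^{-\alpha})$; see \cite{LS}. We obtain the sharp analogue of \eqref{eq:main} for each exponent $\alpha$. We also show that a bounded ratio forces the small ball probability to decay at most polynomially.

\smallskip
Our argument resembles the method of \cite{AY} in the form given in \cite{LM}. There one picks the point whose neighborhood carries the most mass, so that all other neighborhoods are controlled by it, and a packing number then gives the constant. We pick an extremal level instead, and the objects being packed are orthants. The use of logarithmic tails, and of a point where they are farthest from a convex function, appears already in \cite{FF}. Touching an irregular function by a smooth one is familiar from the theory of viscosity solutions \cite{CIL}. The main new ingredient is a Gaussian vector whose coordinates all have the same law even though the weights differ. It replaces the symmetry that is missing in \cite{FF}.

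Section~\ref{sec:ext} describes the choice of the extremal level, and Section~\ref{sec:local} proves the inequality that holds near it. Sections~\ref{sec:tail} and \ref{sec:small} treat upper tails and small balls. Section~\ref{sec:tight} shows that the constants are optimal, and Section~\ref{sec:appl} contains applications to norms and power means.

\section{An extremal perspective on tail comparisons}\label{sec:ext}

Let $g_i(x)=-\log\mP(X_i>x)$, so that $g=\sum_ig_i$. These functions are non-decreasing and right-continuous, with values in $[0,\infty]$. The ratio $R$ is defined wherever $g$ is finite. If we replace every $X_i$ by $(X_i-x_0)/\sigma$ with $\sigma>0$, then $g(t)$ and $R(t)$ become $g(x_0+\sigma t)$ and $R(x_0+\sigma t)$.

A bound on $R$ gives a deterministic inequality for the $g_i$.

\begin{lem}\label{lem:orthant}
If $x\in\mR^n$ and $g(\bar x)<\infty$, then
$$
\sum_ig_i(x_i)\ \ge\ g(\bar x)-\log R(\bar x).
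$$
\end{lem}

\begin{proof}
The event that $X_i>x_i$ for all $i$ is contained in the event $\bar X>\bar x$.
\end{proof}

The next lemma describes the levels that we will use.

\begin{lem}\label{lem:touch}
Let $\alpha,c>0$, and let $I$ be an interval on which $0<g<\infty$. Suppose that $x_0$ minimizes $g(x)^{-1/\alpha}+cx$ over $I$. Put
$$
y=g(x_0),\qquad \ell=\frac{y^{-1/\alpha}}{c},\qquad
\Theta=\sqrt{\frac{\alpha y}{\alpha+1}},\qquad
\sigma=\frac{\ell}{\sqrt{\alpha(\alpha+1)y}} .
$$
If $y$ is large enough in terms of $\alpha$, then
$$
g(x_0+\sigma t)\le y+\Theta t+\frac{t^2}{2}+1
$$
whenever $|t|\le2\log^3\Theta$ and $x_0+\sigma t\in I$.
\end{lem}

\begin{proof}
Minimality gives $g(x_0+s)^{-1/\alpha}\ge y^{-1/\alpha}(1-s/\ell)$ for $x_0+s\in I$. Hence
$$
g(x_0+s)\le y\,(1-s/\ell)^{-\alpha}\qquad\text{if also }s<\ell.
$$
For $s=\sigma t$ in the stated range, Taylor's formula shows that the right side equals $y+\Theta t+t^2/2+O_\alpha(|t|^3y^{-1/2})$. The error tends to $0$ as $y\to\infty$.
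\end{proof}

The following heuristic is not used in the proofs, but it explains the constant. After rescaling, suppose that $g_i(t)=g_i(0)+\lambda_i(\Theta t+t^2/2)$ near $0$. The half-space $\{\bar x>0\}$ contains every open orthant whose apex $x$ satisfies $\bar x=0$. The mass of such an orthant is $\exp(-\sum_i\lambda_ix_i^2/2)$ times that of the orthant with apex $0$. Moreover, most of this mass lies in a box with sides of order $1/(\lambda_i\Theta)$. So $R(0)$ is a weighted count of the boxes that can be packed along the hyperplane, and this count is about $K\Theta^{n-1}$.

There are two difficulties in making this rigorous. The $g_i$ may be step functions, and Lemma~\ref{lem:touch} controls only their sum.

\section{A local inequality}\label{sec:local}

We begin with a lemma that allows us to smooth the $g_i$. Write $F(t)=\mP(\bar X>t)$.

\begin{lem}\label{lem:smooth}
Suppose that each $X_i$ is unbounded above. Let $U_1,\ldots,U_n$ be independent and uniform on $[-\delta,\delta]$, and put $\tilde g_i(x)=\mE g_i(x+U_i)$. Let $\tilde X_1,\ldots,\tilde X_n$ be independent, with $\mP(\tilde X_i>x)=e^{-\tilde g_i(x)}$. Then for every $t$,
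$$
\log\mP\Big(\sum_i\lambda_i\tilde X_i>t\Big)\le\mE\log F(t+\bar U).
$$
\end{lem}

\begin{proof}
The function $\tilde g_i$ is continuous and non-decreasing, with limits $0$ and $\infty$, so $\tilde X_i$ exists. Let $V$ be a real random variable independent of $X_i$, $\tilde X_i$ and $U_i$, and put $W=(t-V)/\lambda_i$. The function
$$
q(u)=\mP(\lambda_iX_i+V>t+\lambda_iu)=\mE e^{-g_i(W+u)}
$$
is positive and monotone. Jensen's inequality in $U_i$ gives
\begin{align*}
\mP(\lambda_i\tilde X_i+V>t)\,e^{-\mE\log q(U_i)}
&=\mE_V\exp\Big(\mE_{U_i}\big[-g_i(W+U_i)-\log q(U_i)\big]\Big)\\
&\le\mE_{U_i}\mE_V\frac{e^{-g_i(W+U_i)}}{q(U_i)}=1 .
\end{align*}
Thus $\log\mP(\lambda_i\tilde X_i+V>t)\le\mE\log q(U_i)$. Apply this for $i=1,\ldots,n$ in turn, with $V$ the weighted sum of the other variables.
\end{proof}

Now let $\Theta$ be a large parameter, and put
$$
L=\log\Theta,\qquad T=L^3,\qquad \delta=\Theta^{-1/2}.
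$$
Until the end of the proof of Theorem~\ref{thm:local}, constants depend only on the weights, and $o(1)$ denotes a quantity that tends to $0$ as $\Theta\to\infty$, uniformly over the laws of the $X_i$. Define
$$
\phi_i(t)=g_i(t)-g_i(0)-\lambda_i\Theta t,\qquad \phi=\sum_i\phi_i,\qquad
\rho=\frac{\sup_{|t|\le2T}R(t)}{K\Theta^{n-1}} .
$$
In the next three lemmas we assume that each $X_i$ is unbounded above, and that
\begin{equation}\label{eq:standing}
\rho\le1\qquad\text{and}\qquad \phi(t)\le\frac{t^2}{2}+2\quad\text{for }|t|\le2T .
\end{equation}
In particular $\log R(t)\le nL$ for $|t|\le2T$. The first lemma turns the one-sided bound on $\phi$ into a two-sided bound on each $\phi_i$.

\begin{lem}\label{lem:reg}
For $|t|\le T+1$ and all $i$, we have $|\phi_i(t)|\le C(t^2+L^2)$.
\end{lem}

\begin{proof}
Put $\gamma=|2\lambda_1-1|<1$ and $a=1/\Theta$, and let $0\le h\le T+2$. Apply Lemma~\ref{lem:orthant} to the points $(a+h,a-h,\ldots,a-h)$ and $(a-h,a+h,\ldots,a+h)$, and add the results. This gives
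$$
g(a+h)+g(a-h)\ge g(a+\gamma h)+g(a-\gamma h)-2nL .
$$
Choose an integer $1\le k=O(L)$ with $\gamma^k(T+2)\le a$, and iterate $k$ times. Both resulting points $a\pm\gamma^kh$ are non-negative. Since $g$ is non-decreasing,
$$
g(a+h)+g(a-h)\ge2g(0)-2knL .
$$
Taking $h=|t-a|$, we get $\phi(t)+\phi(2a-t)\ge-2knL-2$. The upper bound in \eqref{eq:standing}, applied at $2a-t$, now gives
$$
\phi(t)\ge-t^2-O(L^2)\qquad\text{for }|t|\le T+1 .
$$
Next apply Lemma~\ref{lem:orthant} to the point whose $i$th coordinate is $t$ and whose other coordinates are $0$. We obtain
$$
\phi_i(t)\ge\phi(\lambda_it)-nL\ge-t^2-O(L^2).
$$
The upper bound follows from these lower bounds, \eqref{eq:standing}, and $\phi_i=\phi-\sum_{j\ne i}\phi_j$.
\end{proof}

In particular, $|\phi_i|=O(L^6)$ on $[-T-1,T+1]$.

Let $H_t=\{x\in\mR^n:\bar x=t\}$. We use $x_1,\ldots,x_{n-1}$ as coordinates on $H_t$, and we equip it with the measure
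$$
d\mu=K^{-1}\lambda_1\cdots\lambda_{n-1}\,dx_1\cdots dx_{n-1}.
$$
Translations between these hyperplanes preserve $\mu$. Let $U_i$ be as in Lemma~\ref{lem:smooth}, and put $\tilde\phi_i(x)=\mE\phi_i(x+U_i)$. The next lemma is the packing step.

\begin{lem}\label{lem:pack}
For $|t|\le T$,
$$
\int_{H_t\cap[-T,T]^n}\exp\Big(-\sum_i\tilde\phi_i(x_i)\Big)\,d\mu(x)\le(1+o(1))\,\rho\,e^{-\mE\phi(t+\bar U)} .
$$
\end{lem}

\begin{proof}
The variable $\tilde X_i$ has density $\tilde g_i'e^{-\tilde g_i}$. By Lemma~\ref{lem:reg}, for almost every $x\in[-T,T]$,
$$
\tilde g_i'(x)=\frac{g_i(x+\delta)-g_i(x-\delta)}{2\delta}
=\lambda_i\Theta+O(L^6/\delta)=(1+o(1))\lambda_i\Theta .
$$
Also $\tilde g_i(x)=g_i(0)+\lambda_i\Theta x+\tilde\phi_i(x)$. Conditioning on $\tilde X_1,\ldots,\tilde X_{n-1}$, we find
\begin{align*}
\mP\Big(\sum_i\lambda_i\tilde X_i>t\Big)
&=\int_{H_t}\prod_{i<n}\tilde g_i'(x_i)\,\exp\Big(-\sum_{i\le n}\tilde g_i(x_i)\Big)\,dx_1\cdots dx_{n-1}\\
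&\ge(1-o(1))K\Theta^{n-1}e^{-g(0)-\Theta t}\int_{H_t\cap[-T,T]^n}\exp\Big(-\sum_i\tilde\phi_i(x_i)\Big)\,d\mu .
\end{align*}
On the other hand, $F=Re^{-g}$ and $\mE\bar U=0$. So Lemma~\ref{lem:smooth} bounds the same probability from above by
$$
\rho K\Theta^{n-1}\exp\big(-g(0)-\Theta t-\mE\phi(t+\bar U)\big).
$$
Comparing the two bounds proves the lemma.
\end{proof}

We will test this inequality against a Gaussian measure on $H_0$. Let $Z,Z_1,\ldots,Z_n$ be independent standard normal variables, and put
$$
\xi_i=\frac{Z_i}{\sqrt{\lambda_i}}-\sum_j\sqrt{\lambda_j}\,Z_j,\qquad
Q(x)=\frac12\sum_i\lambda_ix_i^2 .
$$
Then $\xi\in H_0$, the variance of $\xi_i$ is $s_i=1/\lambda_i-1$, and
\begin{equation}\label{eq:si}
\sum_i\lambda_is_i=n-1,\qquad \mE Q(\xi)=\nu .
\end{equation}
The vector $\xi$ has density $e^{-Q}$ with respect to $\mu$. To see this, note that $(Z_i/\sqrt{\lambda_i})_i$ has density $(2\pi)^{-n/2}\sqrt{\lambda_1\cdots\lambda_n}\,e^{-Q(x)}$ on $\mR^n$. Write $x=\zeta+u\mathbf 1$ with $\zeta\in H_0$. Then
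\begin{equation}\label{eq:jac}
Q(x)=Q(\zeta)+\frac{u^2}{2},\qquad dx=\lambda_n^{-1}\,d\zeta_1\cdots d\zeta_{n-1}\,du,
\end{equation}
and integrating out $u$ gives the claim.

Let $\phi_i^\circ$ equal $\phi_i$ on $[-T-1,T+1]$ and $0$ elsewhere, and let $\phi^\circ=\sum_i\phi_i^\circ$. Define
$$
\Phi(v)=\mE\phi^\circ(\sqrt v\,Z),\qquad f(v)=\Big(\sum_i\lambda_i\sqrt{v-s_i}\Big)^2 .
$$
By \eqref{eq:si}, the difference $v-(n-1)-f(v)$ is the variance of the numbers $\sqrt{v-s_i}$ under the weights $\lambda_i$. Hence
\begin{equation}\label{eq:f}
f(v)=v-(n-1)+O(1/v)\qquad\text{as }v\to\infty .
\end{equation}
In the following inequality the individual functions $\phi_i$ no longer appear.

\begin{lem}\label{lem:step}
Uniformly for $L^2\le v\le L^3$,
$$
\Phi(f(v))+\nu\le\Phi(v)+\log\rho+o(1).
$$
\end{lem}

\begin{proof}
Let $\xi^*$ have the law of $\xi$ conditioned on $\max_i|\xi_i|\le L$, and let $Z^*$ have the law of $Z$ conditioned on $|Z|\le L$. Take $\xi^*$, $Z^*$ and $U$ independent. Both conditioning events have probability $1-O(e^{-cL^2})$ for some $c>0$. So $\xi^*$ has density $(1+o(1))e^{-Q}$ on its support, and $\mE Q(\xi^*)=\nu+o(1)$.

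Let $w\in[-T/2,T/2]^n$. Then $w+\xi^*$ lies in $H_{\bar w}\cap[-T,T]^n$. For $t=\bar w$, the integral in Lemma~\ref{lem:pack} is therefore at least
$$
(1-o(1))\,\mE\exp\Big(Q(\xi^*)-\sum_i\tilde\phi_i(w_i+\xi_i^*)\Big).
$$
Jensen's inequality and Lemma~\ref{lem:pack} give
\begin{equation}\label{eq:w}
\mE\phi(\bar w+\bar U)+\nu\le\sum_i\mE\phi_i(w_i+\xi_i^*+U_i)+\log\rho+o(1).
\end{equation}

We now take $w_i=\sqrt{v-s_i}\,Z^*$ and average \eqref{eq:w} over $Z^*$. This is allowed because $|w_i|\le L^{5/2}\le T/2$. Note that $\bar w=\sqrt{f(v)}\,Z^*$. The coefficients are chosen so that
$$
\sqrt{v-s_i}\,Z+\xi_i\ \text{ has law }N(0,v)\text{ for every }i.
$$
Shifting a normal law of variance at least $1$ by at most $\delta$ changes it by at most $\delta$ in total variation. Hence the law of $w_i+\xi_i^*+U_i$ is within $O(\delta+e^{-cL^2})$ of $N(0,v)$ in total variation. Likewise, the law of $\bar w+\bar U$ is within the same distance of $N(0,f(v))$.

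All arguments in \eqref{eq:w} lie in $[-T-1,T+1]$, so we may replace $\phi_i$ by $\phi_i^\circ$ there. Since $|\phi_i^\circ|=O(L^6)$, passing to the normal laws changes each expectation by $o(1)$. The left side of \eqref{eq:w} becomes $\Phi(f(v))+\nu$, and the sum on the right becomes
$\sum_i\mE\phi_i^\circ(\sqrt v\,Z)=\Phi(v)$.
\end{proof}

Iterating Lemma~\ref{lem:step} yields the main result of this section.

\begin{thm}\label{thm:local}
Let $X_1,\ldots,X_n$ be any independent real random variables such that $g(0)<\infty$ and
$$
g(t)\le g(0)+\Theta t+\frac{t^2}{2}+1\qquad\text{for }|t|\le2\log^3\Theta .
$$
Then
$$
\sup_{|t|\le2\log^3\Theta}R(t)\ge(1-o(1))\,K\Theta^{n-1},
$$
where $o(1)\to0$ as $\Theta\to\infty$ at a rate depending only on the weights.
\end{thm}

\begin{proof}
Mix the law of each $X_i$ with an exponential law, giving the latter weight $\eta$. Since $g(2T)<\infty$, the resulting functions $g$ and $R$ converge to the original ones uniformly on $[-2T,2T]$ as $\eta\to0$. So it suffices to treat variables that are unbounded above, with $2$ in place of $1$ in the hypothesis. If $\rho>1$ there is nothing to prove, so we may assume \eqref{eq:standing}.

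Put $v_0=L^3$ and $v_{k+1}=f(v_k)$. Let $J$ be the first index with $v_J\le L^2$. By \eqref{eq:f}, each step decreases $v_k$ by $2\nu+o(1)$. Hence $J$ is of order $L^3$, and $v_0=J(2\nu+o(1))$. Summing Lemma~\ref{lem:step} over $v=v_0,\ldots,v_{J-1}$ gives
$$
\Phi(v_J)+J\nu\le\Phi(v_0)+J(\log\rho+o(1)).
$$
By \eqref{eq:standing}, $\Phi(v_0)\le v_0/2+2=J(\nu+o(1))$. By Lemma~\ref{lem:reg}, $\Phi(v_J)\ge-O(v_J+L^2)=-o(J)$. Dividing by $J$, we conclude that $\log\rho\ge-o(1)$.
\end{proof}

Combining Lemma~\ref{lem:touch} with Theorem~\ref{thm:local}, we obtain the following.

\begin{coro}\label{cor:level}
Fix $\alpha,\eta>0$. In the setting of Lemma~\ref{lem:touch}, consider a sequence of values of $c$ along which $y\to\infty$ and $[x_0-\eta\ell,x_0+\eta\ell]\subseteq I$. Then there are levels $m=x_0+o(\ell)$ such that
$$
\frac{R(m)}{g(m)^\nu}\ge(1-o(1))\,K\Big(\frac{\alpha}{\alpha+1}\Big)^{\nu}.
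$$
\end{coro}

\begin{proof}
We have $2\sigma\log^3\Theta=o(\ell)$. So the variables $(X_i-x_0)/\sigma$ eventually satisfy the hypothesis of Theorem~\ref{thm:local}. This gives $m$ with $|m-x_0|\le2\sigma\log^3\Theta$ and $R(m)\ge(1-o(1))K\Theta^{2\nu}$. Finally, $\Theta^2=\alpha y/(\alpha+1)$, and $g(m)\le(1+o(1))y$ by Lemma~\ref{lem:touch}.
\end{proof}

\section{Tail inequalities for unbounded variables}\label{sec:tail}

Suppose now that each $X_i$ is unbounded above. Then $g$ is finite everywhere and tends to infinity. To apply Corollary~\ref{cor:level} we must first rule out very heavy tails. Put $\lambda_*=\min_i\lambda_i$.

\begin{lem}\label{lem:growth}
If $R(x)=O(g(x)^\nu)$ as $x\to\infty$, then $g(x/\lambda_*)\ge\frac32g(x)$ for all large $x$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:orthant} to the point whose $i$th coordinate is $x/\lambda_*$ and whose other coordinates are $0$. Its weighted mean is $z=\lambda_ix/\lambda_*\ge x$, so
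$$
g_i(x/\lambda_*)+g(0)\ge g(z)-\log R(z)\ge(1-o(1))\,g(x).
$$
Summing over $i$ gives $g(x/\lambda_*)\ge(n-o(1))g(x)$, and $n\ge2$.
\end{proof}

\begin{thm}\label{thm:tail}
Let $X_1,\ldots,X_n$ be independent real random variables, each unbounded above, and let $p(m)=\mP(\min_iX_i>m)$. Then
$$
\limsup_{m\to\infty}\ \frac{\mP(\lambda_1X_1+\cdots+\lambda_nX_n>m)}{p(m)\,\big(\log\frac1{p(m)}\big)^{(n-1)/2}}\ \ge\ (2\pi)^{(n-1)/2}\sqrt{\lambda_1\cdots\lambda_n}.
$$
\end{thm}

\begin{proof}
We may assume that the upper limit is finite, so that Lemma~\ref{lem:growth} applies. Fix $\alpha>0$. Choose $a>0$ with $g(a)>0$, and put $I=[a,\infty)$ and $\psi=g^{-1/\alpha}$. On $I$ the function $\psi$ is positive, non-increasing and right-continuous, hence lower semicontinuous. So for each $c>0$, the function $\psi(x)+cx$ attains its minimum over $I$ at some point $x_0$.

Since $\psi$ tends to $0$ at infinity, this minimum tends to $0$ as $c\to0$. Hence $\psi(x_0)\to0$, which means that $y=g(x_0)\to\infty$ and $x_0\to\infty$. Comparing $x_0$ with $x_0/\lambda_*$ and using Lemma~\ref{lem:growth}, we get
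$$
\psi(x_0)+cx_0\le(2/3)^{1/\alpha}\psi(x_0)+cx_0/\lambda_*
$$
for small $c$. Thus $\ell=\psi(x_0)/c\le C'x_0$, where $C'$ depends only on $\alpha$ and $\lambda_*$.

Corollary~\ref{cor:level} therefore applies with $\eta=1/(2C')$, and the levels it provides tend to infinity. So the upper limit is at least $K(\alpha/(\alpha+1))^\nu$. Let $\alpha\to\infty$.
\end{proof}

Since $p(m)\to0$, the theorem gives $\limsup R(m)=\infty$. For $n=2$ this is Conjecture 1 of \cite{FF}.

\section{Small ball inequalities for non-negative variables}\label{sec:small}

Let $X_1,\ldots,X_n$ be independent and non-negative. Suppose that
$$
p(\epsilon)=\mP\big(\max_iX_i<\epsilon\big)
$$
is positive for every $\epsilon>0$, and put $r(\epsilon)=\mP(\bar X<\epsilon)/p(\epsilon)$. This ratio can be bounded, as it is for uniform variables on $[0,1]$. How large it must be depends on how fast $p$ decays.

\begin{thm}\label{thm:small}
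\begin{enumerate}
\item[(a)] Suppose that $p(\epsilon)\to0$ and that
$$
\alpha_0=\limsup_{\epsilon\to0}\frac{\log\log(1/p(\epsilon))}{\log(1/\epsilon)}
$$
is positive, possibly infinite. Then
$$
\limsup_{\epsilon\to0}\frac{r(\epsilon)}{\big(\log(1/p(\epsilon))\big)^{\nu}}\ge\frac{K}{(1+1/\alpha_0)^{\nu}} .
$$
\item[(b)] If $\limsup_{\epsilon\to0}\log p(\epsilon)/\log\epsilon>\beta>0$, then
$$
\limsup_{\epsilon\to0}r(\epsilon)\ge(1-\omega(\beta))\,K\beta^{\nu},
$$
where $\omega$ depends only on the weights and $\omega(\beta)\to0$ as $\beta\to\infty$. In particular, if $r$ is bounded near $0$, then $p(\epsilon)\ge\epsilon^{\beta}$ for some $\beta$ and all small $\epsilon$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $g$ and $R$ be the functions associated with $-X_1,\ldots,-X_n$. Then $p(\epsilon)=e^{-g(-\epsilon)}$ and $r(\epsilon)=R(-\epsilon)$. In both parts $g(x)\to\infty$ as $x\uparrow0$. Choose $a>0$ with $g(-a)>0$, and put $I=[-a,0)$.

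In part (a), fix $0<\alpha<\alpha_0$ and let $\psi=g^{-1/\alpha}$. In part (b), let $\psi=e^{-g/\beta}$. In either case $\psi$ is positive and lower semicontinuous on $I$, it tends to $0$ as $x\uparrow0$, and the hypothesis gives
$$
\liminf_{x\uparrow0}\frac{\psi(x)}{|x|}=0 .
$$
So for each $c>0$, the function $\psi(x)+cx$ takes a negative value on $I$ and tends to $0$ at the right endpoint. It therefore attains a negative minimum at some $x_0\in I$. Negativity says that $\ell=\psi(x_0)/c<|x_0|$. In particular $\psi(x_0)<ca$, so $g(x_0)\to\infty$ and $x_0\to0$ as $c\to0$. For small $c$ we thus have $[x_0-\ell/2,x_0+\ell/2]\subseteq I$.

Part (a) now follows from Corollary~\ref{cor:level} by letting $\alpha\uparrow\alpha_0$.

For part (b), minimality gives
$$
g(x_0+s)\le g(x_0)-\beta\log(1-s/\ell)\qquad\text{for }|s|\le\ell/2 .
$$
Put $\Theta=\sqrt\beta$ and $s=\ell t/\Theta$. The right side is then $g(x_0)+\Theta t+t^2/2+O(|t|^3/\Theta)$, with an absolute implied constant. For large $\beta$, the variables $\Theta(-X_i-x_0)/\ell$ therefore satisfy the hypothesis of Theorem~\ref{thm:local}. This gives a level within $\ell/2$ of $x_0$ at which $R\ge(1-\omega(\beta))K\beta^\nu$. These levels tend to $0$ with $c$. For the remaining values of $\beta$, take $\omega(\beta)=1$.
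\end{proof}

\section{Discussion of tightness}\label{sec:tight}

The extremal laws are those for which $g_i$ is proportional to $\lambda_i$. Let $b$ be either $b(x)=e^x$ on $\mR$, or $b(x)=(1-x)^{-\alpha}$ on $(-\infty,1)$. Both functions are increasing and strictly convex, with $b(0)=1$. Let $Y_1,\ldots,Y_n$ be independent with $\mP(Y_i>x)=\exp(-\lambda_iyb(x))$, and put
$$
S(x)=\sum_i\lambda_i\big(b(x_i)-1\big).
$$
The ratio of these variables at level $0$ is
$$
I(y)=y^n\lambda_1\cdots\lambda_n\int_{\bar x>0}e^{-yS(x)}\prod_ib'(x_i)\,dx .
$$
We claim that
\begin{equation}\label{eq:laplace}
I(y)\sim K\Big(\frac{b'(0)^2}{b''(0)}\,y\Big)^{\nu}\qquad\text{as }y\to\infty .
\end{equation}

By strict convexity, $S$ is bounded below by a positive constant on the part of the half-space outside a fixed small ball around $0$. Since $I(1)<\infty$, this part contributes an exponentially small amount.

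Inside the ball we have $S(x)\ge b'(0)\bar x+cQ(x)$ for some $c>0$. Substitute $x=\zeta/\sqrt y+(u/y)\mathbf 1$, with $\zeta\in H_0$ and $u>0$, and use \eqref{eq:jac}. The integrand is dominated by a multiple of $e^{-b'(0)u-cQ(\zeta)}$, and it converges to $b'(0)^ne^{-b'(0)u-b''(0)Q(\zeta)}$. Hence
$$
I(y)\sim Ky^{\nu}\,b'(0)^{n-1}\int_{H_0}e^{-b''(0)Q}\,d\mu .
$$
The last integral is $b''(0)^{-\nu}$, because $e^{-Q}$ is a probability density with respect to $\mu$. This proves \eqref{eq:laplace}.

For Theorem~\ref{thm:tail}, take the Gompertz laws
$$
\mP(X_i>x)=\exp\big(-\lambda_i(e^x-1)\big),\qquad x\ge0 .
$$
Then $g(m)=e^m-1$. The ratio $R(m)$ is given by the same integral as $I(e^m)$ with $b(x)=e^x$, restricted to the region where all $x_i>-m$. So $R(m)\le(1+o(1))Kg(m)^\nu$, and equality holds in Theorem~\ref{thm:tail}. With equal weights these variables are identically distributed, so that extra assumption does not improve the constant.

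For Theorem~\ref{thm:small}(a), take the Fr\'echet laws $\mP(X_i<\epsilon)=\exp(-\lambda_i\epsilon^{-\alpha})$, which have $\alpha_0=\alpha$. The variables $1-X_i/\epsilon$ are of the form above, with $b(x)=(1-x)^{-\alpha}$ and $y=\epsilon^{-\alpha}=\log(1/p(\epsilon))$. Since $b'(0)^2/b''(0)=\alpha/(\alpha+1)$, equality holds for every finite $\alpha_0$.

For Theorem~\ref{thm:small}(b), take $\mP(X_i<\epsilon)=\epsilon^{\lambda_i\beta}$ on $[0,1]$, so that $p(\epsilon)=\epsilon^\beta$. For $\epsilon\le\lambda_*$, Dirichlet's integral gives
\begin{equation}\label{eq:dir}
r(\epsilon)=\frac{1}{\Gamma(1+\beta)}\prod_i\frac{\Gamma(1+\lambda_i\beta)}{\lambda_i^{\lambda_i\beta}} .
\end{equation}
By Stirling's formula this is $(1+o(1))K\beta^\nu$ as $\beta\to\infty$. So the bound in (b) is asymptotically sharp.

\section{Applications}\label{sec:appl}

\subsection{Norms}

The following statement is Conjecture 2 of \cite{FF}. The assumption $n\ge2$ is needed, since for one non-negative variable the ratio equals $1$.

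\begin{thm}
Let $n\ge2$, let $\|\cdot\|$ be a norm on $\mR^n$, and let $a\in(0,\infty)^n$. If $X=(X_1,\ldots,X_n)$ has independent coordinates, each unbounded above, then
$$
\limsup_{m\to\infty}\frac{\mP(\|X\|>m\|a\|)}{\prod_i\mP(X_i>ma_i)}=\infty .
$$
\end{thm}

\begin{proof}
Choose a linear functional $h$ with $h\le\|\cdot\|$ and $h(a)=\|a\|$. Put $Y_i=X_i/a_i$ and $c_i=a_ih(e_i)/\|a\|$, where $e_1,\ldots,e_n$ is the standard basis. Then $\sum_ic_i=1$, and $\sum_ic_iY_i>m$ implies $\|X\|>m\|a\|$. If all $c_i$ are positive, apply Theorem~\ref{thm:tail} with these weights.

Otherwise, $A=\{i:c_i\le0\}$ is a non-empty proper subset of the indices. If $Y_i\le m$ for $i\in A$ and $Y_i>m$ for $i\notin A$, then $\sum_ic_i(Y_i-m)>0$. So the ratio is at least
$$
\prod_{i\in A}\frac{\mP(Y_i\le m)}{\mP(Y_i>m)},
$$
which tends to infinity.
\end{proof}

\subsection{Power means}

For positive variables, let $M_s=(\sum_i\lambda_iX_i^s)^{1/s}$ for $s\ne0$, and let $M_0=\prod_iX_i^{\lambda_i}$. These means decrease to the minimum as $s\to-\infty$. The geometric mean is the smallest one for which \eqref{eq:main} holds.

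\begin{coro}
Let $X_1,\ldots,X_n$ be independent, positive and unbounded, and put
$R_s(m)=\mP(M_s>m)/\mP(\min_iX_i>m)$.
\begin{enumerate}
\item[(a)] If $s\ge0$, then $\limsup_{m\to\infty}R_s(m)/g(m)^\nu\ge K$, and the constant is optimal.
\item[(b)] If $s<0$, then $R_s$ can be bounded. When it is bounded, $\mP(\min_iX_i>m)\ge m^{-\beta}$ for some $\beta$ and all large $m$.
\end{enumerate}
\end{coro}

\begin{proof}
For (a), apply Theorem~\ref{thm:tail} to $X_i^s$, or to $\log X_i$ if $s=0$. Equality holds when these transformed variables have the Gompertz laws of Section~\ref{sec:tight}. For (b), note that $M_s>m$ is equivalent to $\sum_i\lambda_iX_i^s<m^s$. Now apply \eqref{eq:dir} and Theorem~\ref{thm:small}(b) to the variables $X_i^s$.
\end{proof}

\end{document}
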